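\documentclass{llncs}
\usepackage{amsmath,amssymb,algorithm,algorithmic,tikz}
\usepackage{hyperref}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}

\institute{}
\begin{document}
\title{Tight Bounds for Conflict-Free Colouring of Axis-Parallel Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A colouring of a family of planar regions is Conflict-Free (CF) if every covered point lies in a region whose colour is given to no other region containing that point. For $n$ axis-parallel rectangles, Har-Peled and Smorodinsky (2005) showed that $O(\log^2 n)$ colours suffice, while $\Omega(\log n)$ colours are sometimes necessary. We present a deterministic polynomial time algorithm that uses $O(\log n)$ colours. This solves Problem~1 in Smorodinsky's survey of CF colouring. More generally, if each point requires $k$ unique colours, we show that the worst-case number of colours is $\Theta(k\log(2n/k))$ for all $1\le k\le n$. The previous upper bound was $O(k\log^2 n)$. We describe our colouring in terms of the \textit{co-occurrence graph} of Dhannya and Narayanaswamy. For rectangles this graph need not be perfect, and we control it through an inequality on the widths of the rectangles. Secondly, if each point only requires a colour that occurs between $1$ and $k$ times, we show that the worst-case number of colours is $\Theta(\log_{k+1}(n+1))$.
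\end{abstract}

\section{Introduction}\label{sec:intro}
Consider a hypergraph $H=(\V,\E)$ with non-empty hyperedges and a colouring $C:\V\to\{1,2,\ldots\}$. A vertex $v\in e$ is \textit{uniquely coloured} in the hyperedge $e$ if no other vertex of $e$ has colour $C(v)$. We call $C$ a \textit{$k$-Strong Conflict-Free} ($k$-SCF) colouring if every $e\in\E$ has at least $\min\{|e|,k\}$ uniquely coloured vertices. The least number of colours in such a colouring is denoted by $\chi^k_{cf}(H)$. For $k=1$ these are the \textit{Conflict-Free} (CF) colourings, and we write $\chi_{cf}(H)$. A CF colouring in which the largest colour of each hyperedge is unique is a \textit{unique-maximum} colouring.

A finite family $\R$ of planar regions defines a hypergraph $H(\R)$. Its vertex set is $\R$, and its hyperedges are the non-empty sets $\{R\in\R\mid p\in R\}$, $p\in\mathbb{R}^2$. If the regions are axis-parallel rectangles, we call $H(\R)$ a \textit{rectangle hypergraph}. In this paper we determine, up to an absolute constant factor, the largest value of $\chi^k_{cf}$ over all rectangle hypergraphs with $n$ vertices.

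\subsection*{Past work in CF colouring of regions}
Even, Lotker, Ron and Smorodinsky \cite{ELRS} introduced CF colouring as a model of frequency assignment. The regions are the ranges of transmitters, and a receiver needs one frequency that is free of interference. They proved that $O(\log n)$ colours suffice for $n$ discs and that this is tight. Har-Peled and Smorodinsky \cite{HS} extended the bound to pseudo-discs and other families of linear union complexity. These algorithms work in rounds, each of which gives a new colour to a large set of vertices and deletes that set. In the general formulation of Smorodinsky \cite{Sm07}, the deleted set is the largest class of a \textit{proper} colouring of the remaining hypergraph, that is, a colouring with no monochromatic hyperedge of size at least two. If $p$ colours always suffice for this purpose, there are $O(p\log n)$ rounds. The survey \cite{Sm13} describes further results and applications.

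\subsection*{CF colouring in rectangle hypergraphs}
Axis-parallel rectangles can have quadratic union complexity, so the results for discs do not apply to them. Har-Peled and Smorodinsky \cite{HS} proved $\chi_{cf}(H(\R))=O(\log^2 n)$ by a probabilistic argument. Smorodinsky \cite{Sm07} obtained the same bound deterministically, by showing that rectangle hypergraphs have proper colourings with $O(\log n)$ colours. Pach and Tardos \cite{PT} proved that proper colourings may indeed need $\Omega(\log n)$ colours. Problem~1 of the survey \cite{Sm13} asks to close the remaining gap between $\Omega(\log n)$ and $O(\log^2 n)$ for CF colourings. To our knowledge, neither bound has been improved since. The problem of colouring \textit{points} with respect to rectangles is a different one; see \cite{Sm13,Tomon}.

\subsection*{$k$-SCF colouring in rectangle hypergraphs}
Horev, Krakovski and Smorodinsky \cite{HKS} proved that $\chi^k_{cf}(H(\R))=O(k\log^2 n)$. The known lower bound comes from the hypergraph of all intervals of $\{1,\ldots,n\}$, which can be realised by squares \cite{ABP,CGRS}.\footnote{The introduction of \cite{HKS} calls the upper bound optimal on the strength of this example. However, as also observed there, the example needs only $O(k\log n)$ colours.} Dhannya and Narayanaswamy \cite{DN} studied $k$-SCF colouring for arbitrary families of intervals. They first decide which vertices of each hyperedge are to be uniquely coloured. This decision turns the problem into the proper colouring of a simple graph, which they proved to be perfect in the case of intervals. We use their terminology to describe our colouring of rectangles.

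\section{Motivation and Our Results}\label{sec:results}
The \textit{Delaunay graph} of a hypergraph is the graph formed by its hyperedges of size two. Every CF colouring must colour this graph properly. For rectangles, there are three obstacles.

First, the Delaunay graph need not be perfect. The rectangles
\[
[0,3]\times[0,1],\quad [2,5]\times[0,1],\quad [4,5]\times[0,3],\quad [0,5]\times[2,3],\quad [0,1]\times[0,3]
\]
give a cycle of length five. Secondly, it need not be sparse, since a grid of $m$ horizontal and $m$ vertical strips gives $K_{m,m}$. Thirdly, by the theorem of Pach and Tardos \cite{PT}, the bound $O(\log^2 n)$ cannot be improved by using fewer colours in the proper colouring of each round.

The grid also suggests a way forward. A horizontal strip that crosses $m$ disjoint vertical strips is at least as wide as all of them together. Hence, if each edge is charged the width of its narrower end, the total charge is at most the total width. We prove that this holds for all families of rectangles in general position, up to a factor of $12$. It follows that a single colour can be given to rectangles that carry a constant fraction of the total \textit{width}, even if they are few in number. Once coordinates are replaced by ranks, the total width is at most $n^2$, and so $O(\log n)$ rounds are enough.

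\subsection*{Main Result}
\begin{itemize}
\item[$\blacksquare$] For $1\le k\le n$, every family of $n$ axis-parallel rectangles has a $k$-SCF colouring with $O(k\log(2n/k))$ colours, which can be found in deterministic polynomial time. The bound is tight in the worst case. In particular, the worst-case numbers of colours for CF colouring and for unique-maximum colouring are both $\Theta(\log n)$. (Theorem~\ref{thm:main})
\end{itemize}
We begin with two notions from \cite{DN}.

\begin{definition}[Representative function and co-occurrence graph]
A $k$-representative function of $H=(\V,\E)$ assigns to each $e\in\E$ a set $t(e)\subseteq e$ of $\min\{|e|,k\}$ vertices, called the representatives of $e$. The co-occurrence graph $\Gamma_t$ has vertex set $\V$. Two distinct vertices are adjacent in $\Gamma_t$ if some hyperedge $e$ contains both and at least one of them is in $t(e)$.
\end{definition}
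In a proper colouring of $\Gamma_t$, each representative of $e$ is uniquely coloured in $e$. Thus every proper colouring of $\Gamma_t$ is a $k$-SCF colouring of $H$. In \cite{DN}, vertices that represent no hyperedge are omitted from $\Gamma_t$ and receive a free colour $0$. We keep these vertices and count all colours, which changes $\chi^k_{cf}$ by at most one.

Our task is therefore to find a function $t$ for which $\Gamma_t$ has small chromatic number. We do this by allowing one spare representative per hyperedge and examining the following subgraph.

\begin{definition}[Core]
The core of $\Gamma_t$ is the graph $\Lambda_t$ on $\V$ in which two distinct vertices are adjacent if they are both representatives of the same hyperedge.
\end{definition}
An independent set in the core of a $(k+1)$-representative function can serve as a colour class in the co-occurrence graph of a $k$-representative function (Lemma~\ref{lem:extend}). To find a heavy independent set, we measure graphs as follows. For weights $w:\V\to\mathbb{R}_{>0}$ and $U\subseteq\V$, let $w(U)=\sum_{v\in U}w(v)$. Let $H[U]$ be the hypergraph on $U$ whose hyperedges are the non-empty sets $e\cap U$, $e\in\E$.

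\begin{definition}[Cost and light hypergraphs]
The cost of an edge $uv$ is $\min\{w(u),w(v)\}$, and $\cost(G)$ is the total cost of the edges of a graph $G$. A hypergraph $H$ is $c$-light with respect to $w$ if, for every $U\subseteq\V$, the Delaunay graph of $H[U]$ has cost at most $c\,w(U)$.
\end{definition}
\begin{itemize}
\item[$\blacksquare$] Every $c$-light hypergraph has a $(k+1)$-representative function whose core has cost at most $6ck\,w(\V)$. (Theorem~\ref{thm:core})
\end{itemize}
The next result is the geometric heart of the paper. It takes the place that perfectness has for intervals.
\begin{itemize}
\item[$\blacksquare$] The hypergraph of a family of rectangles in general position is $12$-light with respect to their widths. (Theorem~\ref{thm:light})
\end{itemize}
Finally, we consider a relaxation introduced in \cite{HS}. A colouring is a \textit{$k$-CF colouring} if in every hyperedge some colour occurs at least once and at most $k$ times. For fixed $k$, we know of no earlier bound for rectangles below $O(\log^2 n)$.
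\begin{itemize}
\item[$\blacksquare$] For $1\le k\le n$, the worst-case number of colours needed for a $k$-CF colouring of $n$ axis-parallel rectangles is $\Theta(\log_{k+1}(n+1))$. (Theorem~\ref{thm:kcf})
\end{itemize}

Several of our steps are weighted versions of known arguments. Lemma~\ref{lem:extend} expresses one round of the framework of \cite{Sm07,HKS} in terms of representatives. Lemma~\ref{lem:sample} uses the sampling technique of Clarkson and Shor \cite{CS}, and the ordering in Theorem~\ref{thm:core} follows the degeneracy arguments of \cite{Sm07,ACCLS,HKS}. Cheilaris, Smorodinsky and Sulovsk\'y \cite{CSS} already remove a heaviest colour class in each round, with weights that come from colour lists. The idea of measuring progress along vertical lines, which leads to widths, was suggested by the randomized online colouring of intervals in \cite{BCOS,BLRRMW}. What is new here is Theorem~\ref{thm:light} and the use of total width to bound the number of rounds.

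\subsection{Preliminaries}\label{sec:prelim}
All rectangles are closed and axis-parallel. We write $R=X(R)\times Y(R)$, where $X(R)=[l(R),r(R)]$ and $Y(R)=[b(R),h(R)]$. The weight of a rectangle is always its \textit{width} $w(R)=r(R)-l(R)$. A family of $n$ rectangles is in \textit{general position} if the $2n$ numbers $l(R),r(R)$ are distinct and the $2n$ numbers $b(R),h(R)$ are distinct. It is \textit{normalised} if, in addition, the numbers $l(R),r(R)$ are $1,\ldots,2n$. We use four elementary properties.
\begin{enumerate}
\item[P1] \textit{It suffices to colour normalised families.} Fix, for each hyperedge, a point that defines it. Move all sides slightly outwards so that the family is in general position and no fixed point enters a new rectangle. Every old hyperedge is still a hyperedge. Then apply an increasing bijection of the $x$-axis that sends the coordinates to $1,\ldots,2n$; this does not change the hypergraph. Algorithmically, we sort the coordinates on each axis and, in a tie, place lower endpoints before upper endpoints.
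\item[P2] \textit{In a normalised family $\R$ of $n$ rectangles, each width is at least $1$ and $w(\R)\le n^2$.} Indeed, $w(\R)\le\sum_{i=n+1}^{2n}i-\sum_{i=1}^{n}i=n^2$.
\item[P3] \textit{A family of $m$ rectangles in general position has at most $4m^2$ hyperedges, and they can be listed in polynomial time.} Each of the sets $\{R\mid x\in X(R)\}$ and $\{R\mid y\in Y(R)\}$ takes fewer than $2m$ non-empty values, and the hyperedge of the point $(x,y)$ is their intersection.
\item[P4] \textit{If no point lies in more than $k$ intervals of a family, then its intersection graph can be properly coloured with $k$ colours in polynomial time.} This is the perfectness of interval graphs: colour greedily in the order of left endpoints.
\end{enumerate}
Note that $H(\R)[\F]=H(\F)$ for every $\F\subseteq\R$. For a hypergraph $H$ and $s\ge2$, let $D_s(H)$ be the graph in which two distinct vertices are adjacent if they lie in a common hyperedge of size at most $s$. Thus $D_2(H)$ is the Delaunay graph. We make no attempt to optimise constants.

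\section{\texorpdfstring{$k$}{k}-Strong Conflict-Free Colouring and Light Hypergraphs}\label{sec:structure}
Section~\ref{sec:cores} deals with the choice of representatives in arbitrary hypergraphs. In Section~\ref{sec:light} we prove the width inequality for rectangles.

\subsection{Co-occurrence Graphs and their Cores}\label{sec:cores}
We first show how the spare representative allows us to split off one colour class.

\begin{lemma}\label{lem:extend}
Let $t$ be a $(k+1)$-representative function of $H=(\V,\E)$, let $S$ be an independent set of $\Lambda_t$, and let $t'$ be any $k$-representative function of $H[\V\setminus S]$. For $e\in\E$, define
\[
t''(e)=\begin{cases} t'(e\setminus S), & \text{if } |e\setminus S|\ge k,\\ e, & \text{otherwise.}\end{cases}
\]
Then $t''$ is a $k$-representative function of $H$, the set $S$ is independent in $\Gamma_{t''}$, and $\Gamma_{t''}-S=\Gamma_{t'}$.
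\end{lemma}
\begin{proof}
Consider a hyperedge $e$.\\
\textit{Case 1: $|e\setminus S|\ge k$.} Then $t''(e)$ has $k=\min\{|e|,k\}$ elements, and none of them is in $S$.\\
\textit{Case 2: $|e\setminus S|<k$.} The set $t(e)$ is a clique of $\Lambda_t$, so it has at most one vertex in $S$. Hence $|t(e)|\le|e\setminus S|+1\le k$. Since $|t(e)|=\min\{|e|,k+1\}$, we get $t(e)=e$. Therefore $|e|\le k$ and $|e\cap S|\le1$.

In both cases $t''(e)$ has the required size, and $e$ creates no edge of $\Gamma_{t''}$ between two vertices of $S$. Further, whenever $e\setminus S$ is non-empty, we have $t''(e)\setminus S=t'(e\setminus S)$; in Case~2 both sides equal $e\setminus S$. So the edges that $e$ creates outside $S$ are exactly those that $e\setminus S$ creates in $\Gamma_{t'}$.
\qed
\end{proof}

The definition of lightness involves only hyperedges of size two. The next lemma extends it to larger hyperedges.

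\begin{lemma}\label{lem:sample}
If $H$ is $c$-light, then $\cost(D_{k+1}(H[U]))\le 3ck\,w(U)$ for all $U\subseteq\V$ and all $k\ge1$.
\end{lemma}
\begin{proof}
For $k=1$ this follows from the definition. For $k\ge2$, let $Z$ contain each vertex of $U$ independently with probability $1/k$. Consider an edge $uv$ of $D_{k+1}(H[U])$, and fix a hyperedge $e$ of $H[U]$ with $u,v\in e$ and $|e|\le k+1$. The probability that $e\cap Z=\{u,v\}$ is at least $k^{-2}(1-1/k)^{k-1}\ge 1/(3k^2)$. In that event, $uv$ is an edge of $D_2(H[Z])$. Therefore
\[
\frac{\cost(D_{k+1}(H[U]))}{3k^2}\le\mathbb{E}\big[\cost(D_2(H[Z]))\big]\le c\,\mathbb{E}[w(Z)]=\frac{c\,w(U)}{k},
\]
and the lemma follows.
\qed
\end{proof}

\begin{theorem}\label{thm:core}
Let $H=(\V,\E)$ be $c$-light and let $k\ge 1$. In polynomial time we can find an ordering $v_1,\ldots,v_n$ of $\V$ with the following property. If $t(e)$ consists of the first $\min\{|e|,k+1\}$ vertices of $e$ in this ordering, then $\cost(\Lambda_t)\le 6ck\,w(\V)$.
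\end{theorem}
\begin{proof}
We construct the ordering from its end, starting with $U_n=\V$. Given $U_i$, let $G_i=D_{k+1}(H[U_i])$. For $v\in U_i$, let $\delta_i(v)$ be the total cost of the edges of $G_i$ incident on $v$. By Lemma~\ref{lem:sample},
\[
\sum_{v\in U_i}\delta_i(v)=2\cost(G_i)\le 6ck\,w(U_i).
\]
Hence some $v_i\in U_i$ satisfies $\delta_i(v_i)\le 6ck\,w(v_i)$. We find it by inspection and set $U_{i-1}=U_i\setminus\{v_i\}$. Thus $U_i=\{v_1,\ldots,v_i\}$.

Let $v_jv_i$ be an edge of $\Lambda_t$ with $j<i$, and let $e$ be a hyperedge with $v_j,v_i\in t(e)$. Since $t(e)$ is an initial segment of $e$ that contains $v_i$, we have $e\cap U_i\subseteq t(e)$. So $e\cap U_i$ is a hyperedge of $H[U_i]$ of size at most $k+1$ that contains $v_j$ and $v_i$. It follows that $v_jv_i$ is an edge of $G_i$. Consequently, $\cost(\Lambda_t)\le\sum_i\delta_i(v_i)\le 6ck\,w(\V)$.
\qed
\end{proof}

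\subsection{Rectangle hypergraphs are light with respect to width}\label{sec:light}
Throughout this section, $\F$ is a family of rectangles in general position, and an \textit{edge} is an edge of $D_2(H(\F))$. For each edge $AB$ we fix a \textit{witness} $p_{AB}=(x_{AB},y_{AB})$, that is, a point of $A\cap B$ that lies in no other member of $\F$. In particular, $A\cap B$ is not contained in a third member of $\F$.

We distinguish four kinds of edges. In each case the condition is required for one of the two ways of naming the ends $A$ and $B$.
\begin{itemize}
\item[$\square$] \textit{Side edge}: $A$ contains an entire side of $B$.
\item[$\square$] \textit{Crossing edge}: $X(B)\subset X(A)$ and $Y(A)\subset Y(B)$.
\item[$\square$] \textit{Rising edge}: $l(A)<l(B)<r(A)<r(B)$ and $b(A)<b(B)<h(A)<h(B)$.
\item[$\square$] \textit{Falling edge}: $l(A)<l(B)<r(A)<r(B)$ and $b(B)<b(A)<h(B)<h(A)$.
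\end{itemize}
Every edge is of one of these kinds. If the projections of the two rectangles are nested on neither axis, the edge is rising or falling. Otherwise, on some axis, the projection of one rectangle $A$ contains that of the other rectangle $B$. On the other axis, either the projection of $A$ contains an endpoint of the projection of $B$, which gives a side edge, or it lies inside the projection of $B$, which gives a crossing edge.

\begin{lemma}\label{lem:sidecross}
The side edges have total cost at most $4w(\F)$, and the crossing edges have total cost at most $2w(\F)$.
\end{lemma}
\begin{proof}
If distinct rectangles $A,A'\ne B$ contain the same side of $B$, then one of $A\cap B$ and $A'\cap B$ contains the other. So $AB$ and $A'B$ are not both edges. Thus each of the four sides of $B$ accounts for at most one side edge, whose cost is at most $w(B)$. This proves the first claim.

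For the second claim, fix $A$. Let $AB_1,\ldots,AB_m$ be the edges with $X(B_i)\subset X(A)$ and $Y(A)\subset Y(B_i)$. For $j\ne i$, we have $y_{AB_i}\in Y(A)\subset Y(B_j)$ and $p_{AB_i}\notin B_j$, so $x_{AB_i}\notin X(B_j)$. Hence none of the intervals $X(B_1),\ldots,X(B_m)$ is covered by the others. Among any three intervals with a common point, one is covered by the other two. Therefore each point of $X(A)$ lies in at most two of these intervals, and $\sum_i w(B_i)\le 2w(A)$. Summing over $A$ completes the proof.
\qed
\end{proof}

We write a rising edge as an ordered pair $(A,B)$, with the ends named as in the definition. For such an edge,
\begin{equation}\label{eq:corner}
A\cap B=[l(B),r(A)]\times[b(B),h(A)].
\end{equation}
The next lemma shows that certain paths of three rising edges trap a rectangle between two witnesses. See Figure~\ref{fig:trap}.

\begin{figure}[ht]
\centering
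\begin{tikzpicture}[scale=0.65]
\fill[gray!20] (4.4,0.5) rectangle (6.6,5.8);
\draw (4.4,0.5) rectangle (6.6,5.8);
\draw[thick] (0,0) rectangle (5.6,4);
\draw[thick] (1.6,2) rectangle (10,5);
\draw[dashed] (0.6,1.5) rectangle (9.2,3);
\node at (0.4,0.4) {$A$};
\node at (1.1,1.9) {$A'$};
\node at (9.6,4.6) {$B$};
\node at (6.1,5.4) {$B'$};
\fill (3.7,3.5) circle (2.5pt) node[left] {$p_{AB}$};
\fill (7.3,2.5) circle (2.5pt) node[right] {$p_{A'B}$};
\end{tikzpicture}
\caption{The rectangle $B'$ lies horizontally between two witnesses in $B$}
\label{fig:trap}
\end{figure}

\begin{lemma}\label{lem:trap}
Let $(A,B)$ and $(A',B)$ be rising edges with $r(A)<r(A')$. Then $x_{AB}\le r(A)<x_{A'B}$. If, moreover, $(A,B')$ is a rising edge with $l(B)<l(B')$, then $w(B')<x_{A'B}-x_{AB}$.
\end{lemma}
\begin{proof}
If $h(A)<h(A')$, then (\ref{eq:corner}) gives $A\cap B\subseteq A'$, which is impossible. So $h(A')<h(A)$. It follows that both $y_{AB}$ and $y_{A'B}$ lie in the interval $J=[b(B),h(A)]$.

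We have $J\subseteq Y(A)$ and $p_{A'B}\notin A$, so $x_{A'B}\notin X(A)$. Since $x_{A'B}\ge l(B)>l(A)$, we obtain $x_{A'B}>r(A)$. Also $x_{AB}\le r(A)$, because $p_{AB}\in A$. This proves the first claim.

Now consider $B'$. If $b(B)<b(B')$, then (\ref{eq:corner}) gives $A\cap B'\subseteq B$, which is impossible. So $b(B')<b(B)$. Together with $h(A)<h(B')$, this shows that $J\subseteq Y(B')$. The rectangle $B'$ is different from $A$, $A'$ and $B$, since its left side is to the right of theirs. Hence it contains neither $p_{AB}$ nor $p_{A'B}$, and so $X(B')$ contains neither $x_{AB}$ nor $x_{A'B}$. On the other hand, $X(B')$ contains $r(A)$, which lies between these two numbers. Therefore $X(B')$ is contained in the open interval $(x_{AB},x_{A'B})$.
\qed
\end{proof}

\begin{lemma}\label{lem:rising}
The rising edges have total cost at most $3w(\F)$. The same holds for the falling edges.
\end{lemma}
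\begin{proof}
For each $B\in\F$, list the rising edges $(A,B)$ in increasing order of $r(A)$. Call the last edge of the list \textit{terminal} and the others \textit{inner}. The terminal edge of this list costs at most $w(B)$, so all terminal edges together cost at most $w(\F)$.

For an inner edge $(A,B)$, let $(A',B)$ be the next edge in the list of $B$, and define its \textit{gap} to be $g(A,B)=x_{A'B}-x_{AB}$. Gaps are positive by Lemma~\ref{lem:trap}. The sum of the gaps in the list of $B$ telescopes to a difference of two numbers in $X(B)$. Hence the sum of all gaps is at most $w(\F)$.

Next, group the inner edges by their first rectangle. Fix $A$, and let $(A,B_1),\ldots,(A,B_m)$ be its inner edges, where $l(B_1)<\cdots<l(B_m)$. The first of these costs at most $w(A)$. For $j\ge2$, apply Lemma~\ref{lem:trap} with $B=B_{j-1}$, with $B'=B_j$, and with $(A',B)$ the successor of $(A,B)$ in the list of $B$. It shows that the cost of $(A,B_j)$ is at most
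\[
w(B_j)<g(A,B_{j-1}).
\]
Over all $A$ and $j$, each gap is used at most once. So the inner edges cost at most $2w(\F)$ in total, which proves the claim for rising edges.

The reflection $(x,y)\mapsto(x,-y)$ preserves widths and turns falling edges into rising edges. This proves the claim for falling edges.
\qed
\end{proof}

\begin{theorem}\label{thm:light}
If $\R$ is a family of rectangles in general position, then $H(\R)$ is $12$-light with respect to width.
\end{theorem}
\begin{proof}
Every $\F\subseteq\R$ is in general position, and $H(\R)[\F]=H(\F)$. By Lemmas~\ref{lem:sidecross} and~\ref{lem:rising}, $\cost(D_2(H(\F)))\le(4+2+3+3)\,w(\F)$.
\qed
\end{proof}

\section{Asymptotically optimal \texorpdfstring{$k$}{k}-SCF colouring in rectangle hypergraphs}\label{sec:algo}
We now combine the results of Section~\ref{sec:structure} in Algorithm \texttt{CFC-Rectangles} (Algorithm~\ref{alg:main}). Section~\ref{sec:class} explains how one colour class is found. Sections~\ref{sec:count} and~\ref{sec:correct} count the colours and prove correctness, and Section~\ref{sec:lower} shows that the count is tight.

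\begin{algorithm}[ht]
\caption{\texttt{CFC-Rectangles}$(\R,k)$}
\label{alg:main}
\begin{algorithmic}[1]
\STATE Normalise $\R$ \hfill $\blacktriangleright$ \textit{Widths stay fixed after this step}
\STATE $\F_1\leftarrow\R$, $i\leftarrow1$
\WHILE{$w(\F_i)>k^2$}
\STATE $t_i\leftarrow$ the $(k+1)$-representative function of $H(\F_i)$ given by Theorem~\ref{thm:core}
\STATE $S_i\leftarrow$ an independent set of $\Lambda_{t_i}$ with $w(S_i)\ge w(\F_i)/(288k)$
\STATE Give colour $i$ to every rectangle in $S_i$
\STATE $\F_{i+1}\leftarrow\F_i\setminus S_i$, $i\leftarrow i+1$
\ENDWHILE
\STATE Colour $\F_i$ with $i,\ldots,i+k-1$ so that rectangles of the same colour have disjoint projections on the $x$-axis
\RETURN the colouring
\end{algorithmic}
\end{algorithm}

\subsection{A colour class from a core of small cost}\label{sec:class}
\begin{lemma}\label{lem:indep}
Let $G$ be a graph on a weighted vertex set $U$, and let $d$ be a positive integer with $\cost(G)\le d\,w(U)$. Then an independent set of weight at least $w(U)/(4d)$ can be found in polynomial time.
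\end{lemma}
\begin{proof}
Start with $2d$ empty classes, and process the vertices in non-increasing order of weight. Put each vertex into a class that contains none of its neighbours, and discard it if there is no such class. A discarded vertex $v$ has at least $2d$ edges to earlier vertices, each of cost exactly $w(v)$. These sets of edges are disjoint for different $v$. Hence the discarded vertices have total weight at most $\cost(G)/(2d)\le w(U)/2$. The heaviest class therefore has weight at least $w(U)/(4d)$, and it is independent.
\qed
\end{proof}
By Theorems~\ref{thm:core} and~\ref{thm:light}, $\cost(\Lambda_{t_i})\le 72k\,w(\F_i)$. So Lemma~\ref{lem:indep} with $d=72k$ provides the set $S_i$ in line~5.

\subsection{Counting the colours}\label{sec:count}
Let $\rho$ be the number of iterations of the \textit{while} loop.

\begin{lemma}\label{lem:count}
For $1\le k\le n$, we have $\rho\le 576\,k\ln(n/k)+1$. Further, no vertical line meets more than $k$ rectangles of $\F_{\rho+1}$.
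\end{lemma}
\begin{proof}
Each iteration multiplies the total width by at most $1-1/(288k)$. If $\rho\ge1$, then by P2 and the loop condition,
\[
k^2<w(\F_\rho)\le n^2\exp\Big(-\frac{\rho-1}{288k}\Big).
\]
This gives the bound on $\rho$, which is trivial if $\rho=0$.

Suppose that a vertical line meets $m$ rectangles of $\F_{\rho+1}$. Their projections on the $x$-axis have $2m$ distinct integer endpoints, and every left endpoint is smaller than every right endpoint. So the $j$-th smallest right endpoint exceeds the $j$-th largest left endpoint by at least $2j-1$. The total width of these rectangles is therefore at least $\sum_{j=1}^m(2j-1)=m^2$. Since $w(\F_{\rho+1})\le k^2$, we get $m\le k$.
\qed
\end{proof}
By P4, the colouring required in line~9 exists and can be found in polynomial time.

\subsection{The output is a proper colouring of a co-occurrence graph}\label{sec:correct}
\begin{lemma}\label{lem:correct}
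Let $C$ be the colouring returned by Algorithm~\ref{alg:main}. For each $1\le i\le\rho+1$, there is a $k$-representative function $\tau_i$ of $H(\F_i)$ such that
\begin{itemize}
\item[(a)] $C$ is a proper colouring of $\Gamma_{\tau_i}$, and
\item[(b)] in each hyperedge $e$ of $H(\F_i)$, every member of $\tau_i(e)$ has a larger colour than every member of $e\setminus\tau_i(e)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use downward induction on $i$. By Lemma~\ref{lem:count}, all hyperedges of $H(\F_{\rho+1})$ have size at most $k$. So we may put $\tau_{\rho+1}(e)=e$, and (b) holds trivially. Rectangles that are adjacent in $\Gamma_{\tau_{\rho+1}}$ intersect, and hence line~9 gives them different colours. This proves (a).

For $i\le\rho$, apply Lemma~\ref{lem:extend} to $H(\F_i)$ with $t=t_i$, $S=S_i$ and $t'=\tau_{i+1}$. Let $\tau_i$ be the resulting function. Then $S_i$ is independent in $\Gamma_{\tau_i}$, and $\Gamma_{\tau_i}-S_i=\Gamma_{\tau_{i+1}}$. The members of $S_i$ have colour $i$, and all members of $\F_{i+1}$ have larger colours. So (a) follows from the induction hypothesis. For (b), there is nothing to prove if $\tau_i(e)=e$. Otherwise $\tau_i(e)=\tau_{i+1}(e\setminus S_i)$. The colours of these representatives exceed all other colours in $e\setminus S_i$ by the induction hypothesis, and they exceed the colour $i$ of $e\cap S_i$.
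\qed
\end{proof}

\subsection{A matching lower bound}\label{sec:lower}
The lower bound is essentially known \cite{ABP,CGRS,Sm13}. We include a proof that covers the whole range of $k$. Let $\mathcal{Q}_n$ consist of the squares $Q_m=[m,m+n]\times[m,m+n]$ for $1\le m\le n$. For $1\le i\le j\le n$, the point $(j,i+n)$ lies in $Q_m$ if and only if $i\le m\le j$. Thus every \textit{block} $\{Q_i,\ldots,Q_j\}$ is a hyperedge of $H(\mathcal{Q}_n)$.

\begin{lemma}\label{lem:lower}
For $1\le k\le n$, we have $\chi^k_{cf}(H(\mathcal{Q}_n))\ge\frac{k}{2}\log_2(2n/k)$.
\end{lemma}
\begin{proof}
Fix a $k$-SCF colouring, and let $f(m)$ be the least number of colours that appear in a block of size $m$. Then $f(k)=k$. For $k\le m\le n/2$, a block of size $2m$ has at least $k$ uniquely coloured members. One of its two halves contains at least $k/2$ of them, and their colours do not appear in the other half. So $f(2m)\ge f(m)+k/2$. The number of colours is therefore at least $k+\frac k2\lfloor\log_2(n/k)\rfloor\ge\frac k2\log_2(2n/k)$.
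\qed
\end{proof}

We are now ready to state and prove our main theorem.

\begin{theorem}\label{thm:main}
Let $1\le k\le n$. For every family $\R$ of $n$ axis-parallel rectangles, a $k$-SCF colouring of $H(\R)$ with at most
\[
576\,k\ln(n/k)+k+1
\]
colours can be found in deterministic polynomial time. In this colouring, the $\min\{|e|,k\}$ largest colours of each hyperedge $e$ are unique in $e$. Some families of $n$ rectangles need at least $\frac k2\log_2(2n/k)$ colours in every $k$-SCF colouring.
\end{theorem}
\begin{proof}
By P1, we may assume that $\R$ is normalised. By Lemma~\ref{lem:correct} with $i=1$, the output of Algorithm~\ref{alg:main} is a proper colouring of $\Gamma_{\tau_1}$ in which the representatives of each hyperedge carry its largest colours. So it is a $k$-SCF colouring with the stated property. It uses at most $\rho+k$ colours, and Lemma~\ref{lem:count} bounds $\rho$. Each iteration removes at least one rectangle, and it takes polynomial time by P3, Theorem~\ref{thm:core} and Lemma~\ref{lem:indep}. The sampling in Lemma~\ref{lem:sample} is used only in the analysis, so the algorithm is deterministic. The last statement is Lemma~\ref{lem:lower}.
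\qed
\end{proof}
For $k=1$, Theorem~\ref{thm:main} gives a unique-maximum colouring with $O(\log n)$ colours. Hence the answer to Problem~1 of \cite{Sm13} is $\Theta(\log n)$.

\section{Hitting Sets of Small Width and \texorpdfstring{$k$}{k}-CF Colouring}\label{sec:kcf}
For $k$-CF colouring, one round may colour every rectangle outside a hitting set of the hyperedges of size more than $k$. We show that a core of small cost yields such a hitting set with small total width. The proof is by sampling and alteration, in the style of the usual constructions of $\varepsilon$-nets.

\begin{lemma}\label{lem:net}
Let $k\ge2^{14}$ and let $\F$ be a family of rectangles in general position. There is a set $N\subseteq\F$ with $w(N)\le w(\F)/\sqrt{k}$ that meets every hyperedge of $H(\F)$ of size at least $k+1$.
\end{lemma}
\begin{proof}
Let $t$ be the $(k+1)$-representative function of $H(\F)$ from Theorem~\ref{thm:core}. By Theorem~\ref{thm:light}, $\cost(\Lambda_t)\le72k\,w(\F)$. It suffices to meet every set in $\mathcal{T}=\{t(e)\mid |e|\ge k+1\}$. Break ties between equal widths in a fixed way. For $R\in\F$, let $P(R)$ be the set of neighbours of $R$ in $\Lambda_t$ that are wider than $R$. Then $\sum_{R}w(R)\,|P(R)|=\cost(\Lambda_t)$. We take $N=N_1\cup N_2\cup N_3$, where
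\begin{itemize}
\item $N_1$ consists of the rectangles $R$ with $|P(R)|\ge k^2$,
\item $N_2$ contains each rectangle independently with probability $q=(5\ln k)/k$, and
\item $N_3$ consists of the narrowest member of each $T\in\mathcal{T}$ that is disjoint from $N_1\cup N_2$.
\end{itemize}
By construction, $N$ meets every set in $\mathcal{T}$. We also have $w(N_1)\le\cost(\Lambda_t)/k^2\le72\,w(\F)/k$ and $\mathbb{E}[w(N_2)]=q\,w(\F)$.

To estimate $w(N_3)$, fix $R\notin N_1$ and put $U=P(R)\cup\{R\}$, so that $|U|\le k^2$. Suppose that $R$ is the narrowest member of $T=t(e)\in\mathcal{T}$. Since $T$ is a clique of $\Lambda_t$, we have $T\subseteq e\cap U$. In the ordering of Theorem~\ref{thm:core}, $T$ consists of the first $k+1$ members of $e$, and hence also of the first $k+1$ members of $e\cap U$. So $T$ is determined by the hyperedge $e\cap U$ of $H(U)$. By P3, there are at most $4k^4$ such sets $T$. Each is disjoint from $N_2$ with probability $(1-q)^{k+1}\le k^{-5}$. Hence $R\in N_3$ with probability at most $4/k$.

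Altogether, $\mathbb{E}[w(N)]\le(76+5\ln k)\,w(\F)/k$. Since $76+5\ln k\le\sqrt{k}$ for $k\ge2^{14}$, some outcome satisfies $w(N)\le w(\F)/\sqrt k$.
\qed
\end{proof}

\begin{theorem}\label{thm:kcf}
Let $1\le k\le n$. Every family of $n$ axis-parallel rectangles has a $k$-CF colouring with $O(\log_{k+1}(n+1))$ colours, where the implied constant is absolute. Some families need at least $\log_{k+1}(n+1)$ colours.
\end{theorem}
\begin{proof}
A CF colouring is also a $k$-CF colouring. So for $k<2^{14}$ the upper bound follows from the CF colouring given by Theorem~\ref{thm:main}.

Let $k\ge2^{14}$, and let $\F_1$ be the normalised family. Given $\F_i$, let $\F_{i+1}\subseteq\F_i$ be the hitting set provided by Lemma~\ref{lem:net}, and give colour $i$ to $\F_i\setminus\F_{i+1}$. By P2, $w(\F_{i+1})\le n^2k^{-i/2}$, and so $\F_{i+1}$ is empty once $i>4\log_k n$. Thus at most $4\log_k n+1$ colours are used. If $i$ is the largest colour in a hyperedge $e$, then $e\cap\F_i$ is a hyperedge of $H(\F_i)$ that is disjoint from $\F_{i+1}$. Hence $|e\cap\F_i|\le k$, and colour $i$ occurs at most $k$ times in $e$.

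The lower bound is the standard one for intervals. Fix a $k$-CF colouring of $H(\mathcal{Q}_n)$. We show by induction on $j$ that a block with at most $j$ colours has at most $(k+1)^j-1$ members. For $j=0$ the block is empty. In a non-empty block with at most $j$ colours, some colour occurs between $1$ and $k$ times. Deleting its occurrences leaves at most $k+1$ blocks, each with at most $j-1$ colours. So the block has at most $k+(k+1)\big((k+1)^{j-1}-1\big)=(k+1)^j-1$ members. Applying this to the block $\mathcal{Q}_n$ completes the proof.
\qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABP} M.~A. Abam, M.~de Berg, and S.-H. Poon. Fault-tolerant conflict-free coloring. In \textit{Proc. 20th Canadian Conference on Computational Geometry}, 2008.

\bibitem{ACCLS} G.~Aloupis, J.~Cardinal, S.~Collette, S.~Langerman, and S.~Smorodinsky. Coloring geometric range spaces. \textit{Discrete Comput. Geom.}, 41:348--362, 2009.

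\bibitem{BCOS} A.~Bar-Noy, P.~Cheilaris, S.~Olonetsky, and S.~Smorodinsky. Online conflict-free colouring for hypergraphs. \textit{Combin. Probab. Comput.}, 19:493--516, 2010.

\bibitem{BLRRMW} M.~de Berg, T.~Leijsen, A.~van Renssen, M.~Roeloffzen, A.~Markovic, and G.~Woeginger. Fully-dynamic and kinetic conflict-free coloring of intervals with respect to points. arXiv:1701.03388, 2017.

\bibitem{CGRS} P.~Cheilaris, L.~Gargano, A.~A. Rescigno, and S.~Smorodinsky. Strong conflict-free coloring for intervals. \textit{Algorithmica}, 70:732--749, 2014.

\bibitem{CSS} P.~Cheilaris, S.~Smorodinsky, and M.~Sulovsk\'y. The potential to improve the choice: list conflict-free coloring for geometric hypergraphs. In \textit{Proc. 27th Symposium on Computational Geometry}, 2011. arXiv:1005.5520.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \textit{Discrete Comput. Geom.}, 4:387--421, 1989.

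\bibitem{DN} S.~M. Dhannya and N.~S. Narayanaswamy. Perfect resolution of strong conflict-free colouring of interval hypergraphs. arXiv:1707.05071.

\bibitem{ELRS} G.~Even, Z.~Lotker, D.~Ron, and S.~Smorodinsky. Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks. \textit{SIAM J. Comput.}, 33(1):94--136, 2003.

\bibitem{HS} S.~Har-Peled and S.~Smorodinsky. Conflict-free coloring of points and simple regions in the plane. \textit{Discrete Comput. Geom.}, 34:47--70, 2005.

\bibitem{HKS} E.~Horev, R.~Krakovski, and S.~Smorodinsky. Conflict-free coloring made stronger. In \textit{Proc. SWAT}, 2010. arXiv:1006.2926.

\bibitem{PT} J.~Pach and G.~Tardos. Coloring axis-parallel rectangles. \textit{J. Combin. Theory Ser. A}, 117(6):776--782, 2010.

\bibitem{Sm07} S.~Smorodinsky. On the chromatic number of geometric hypergraphs. \textit{SIAM J. Discrete Math.}, 21(3):676--687, 2007.

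\bibitem{Sm13} S.~Smorodinsky. Conflict-free coloring and its applications. In \textit{Geometry -- Intuitive, Discrete, and Convex}, Springer, 2013. Problem numbers refer to arXiv:1005.3616.

\bibitem{Tomon} I.~Tomon. Box-Delaunay graphs of large chromatic number. arXiv:2609.01439, 2026.
\end{thebibliography}
\end{document}
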